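\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Maj}{Maj}

\begin{document}

\title{On the Probability of a Rational Outcome for Monotone Generalized
Social Welfare Functions on Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller~\cite{Keller} proved Kalai's conjecture that a monotone balanced
generalized social welfare function (GSWF) on three alternatives has a
rational outcome with probability at least $3/4$, which is the value for a
uniformly random tournament. We extend this theorem to any number $m$ of
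alternatives. The comparison with a random tournament remains true for $m=4$,
but fails for large $m$: the least possible probability of a rational outcome
is $\exp(-m^{7/3+o(1)})$. More precisely, every ranking is the outcome with
probability at least $\exp(-Cm^{7/3})$, whatever the number of voters. This is
tight up to the value of $C$, and the total probability of all the rankings
can be as small as $\exp(-cm^{7/3}/(\log m)^{1/3})$. For balanced GSWFs on
three alternatives that need not be monotone, we raise the lower bound from
$5/8$ to $23/36$ and disprove the proposed bound $2/3$. The main tool is a
reverse H\"older inequality for monotone functions of pairwise comparisons.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ voters submits a ranking (a linear order) of $m$
alternatives. A {\it generalized social welfare function} (GSWF) uses these
rankings to decide, for every pair of alternatives, which of the two the
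society prefers. Its outcome is thus a tournament, and the outcome is
{\it rational} if this tournament is a ranking. All GSWFs in this paper satisfy
{\it Independence of Irrelevant Alternatives} (IIA): the decision on a pair is
a Boolean function, called its {\it choice function}, of the voters'
preferences on that pair. The voters' rankings are always independent and
uniformly distributed. We use two further conditions:
\begin{itemize}
\item {\it Balance} -- every choice function takes each of its two values with
probability $1/2$.
\item {\it Monotonicity} -- every choice function is increasing.
\end{itemize}

By Arrow's theorem~\cite{Arrow}, irrational outcomes can be avoided only by
degenerate rules. Kalai~\cite{Kalai} introduced a Fourier-analytic approach to
their probability, which led to the quantitative Arrow theorems of
Mossel~\cite{Mossel-Arrow} and Keller~\cite{Keller-Tight}. Those results limit
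how rational a GSWF can be. Here we ask how irrational it can be.

Let $R_m$ be the infimum of the probability of a rational outcome over all
monotone balanced GSWFs on $m$ alternatives, with any number of voters. If each
pair has its own dictator, the outcome is a uniformly random tournament, so
\begin{equation}\label{Eq:Random}
R_m\le m!\,2^{-\binom m2}.
\end{equation}
Keller~\cite[Theorem~1.2]{Keller} proved a conjecture of Kalai by showing that
equality holds for $m=3$, that is, $R_3=3/4$. We know of no earlier lower bound
on $R_m$ for $m\ge4$.

It is natural to expect equality in~(\ref{Eq:Random}) for all $m$. The density
of transitive subtournaments in a large tournament is asymptotically minimized
by the random tournament (see~\cite{CR}). Also, for the majority rule with
$n\to\infty$, Mossel~\cite{Mossel-Gaussian} showed that the probability of a
rational outcome is $\exp(-\Theta(m^{5/3}))$, far above the right hand side
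of~(\ref{Eq:Random}). Equality does hold for four alternatives: $R_4=3/8$
(Proposition~\ref{Prop:Four}). For large $m$, however, the answer has a
different order of magnitude.

Our first result is a lower bound for all $m$, which does not require balance.
We write $F=\pi$ for the event that the outcome of $F$ is the ranking $\pi$.

\begin{theorem}\label{Thm:Lower}
Let $F$ be a monotone GSWF on $m\ge3$ alternatives and let $\pi$ be a ranking.
For a pair $e$ of alternatives, let $|e|$ be the difference between their
positions in $\pi$, and let $p_e$ be the probability that the society agrees
with $\pi$ on $e$. Then
\[
\Pr[F=\pi]\ \ge\ \prod_e p_e^{\,C_e},\qquad\text{where }
C_e=\frac{384\,m^{5/6}}{\sqrt{|e|}}.
\]
In particular, if $F$ is also balanced, then $\Pr[F=\pi]\ge2^{-512m^{7/3}}$.
\end{theorem}

Our second result shows that the exponent $7/3$ is correct.

\begin{theorem}\label{Thm:Upper}
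There is an absolute constant $c>0$ such that for all sufficiently large $m$:
\begin{enumerate}
\item For every ranking $\pi$ of $m$ alternatives, some monotone balanced GSWF
$F$ satisfies $\Pr[F=\pi]\le\exp(-cm^{7/3})$.
\item Some monotone balanced GSWF on $m$ alternatives has a rational outcome
with probability at most $\exp(-cm^{7/3}/(\log m)^{1/3})$.
\end{enumerate}
\end{theorem}

Thus the least probability of a prescribed ranking is $\exp(-\Theta(m^{7/3}))$,
and for large $m$,
\begin{equation}\label{Eq:Main}
\frac{c\,m^{7/3}}{(\log m)^{1/3}}\ \le\ \log\frac1{R_m}\ \le\ 512\,m^{7/3}.
\end{equation}
We have not closed the gap of $(\log m)^{1/3}$ in~(\ref{Eq:Main}).

\medskip

Finally, we drop monotonicity in the case of three alternatives.
Kalai~\cite[Proposition~5.2]{Kalai} stated that a balanced GSWF is then
rational with probability at least $2/3$. Keller~\cite[Section~4.2]{Keller}
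found a gap in the argument, proved the bound $5/8$, and left the validity of
$2/3$ open.

\begin{theorem}\label{Thm:Balanced}
Every balanced GSWF on three alternatives has a rational outcome with
probability at least $23/36$. There is one, with three voters, for which this
probability is $35/54<2/3$.
\end{theorem}

Section~\ref{Sec:Prelim} contains notation and standard tools.
Theorems~\ref{Thm:Lower}, \ref{Thm:Upper} and~\ref{Thm:Balanced} are proved in
Sections~\ref{Sec:Lower}, \ref{Sec:Upper} and~\ref{Sec:Balanced}, respectively.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Scores and Choice Functions}

The set of alternatives is $[m]=\{1,\dots,m\}$, and logarithms are natural. We
generate the rankings from i.i.d.\ {\it scores} $\xi^i_a$: voter $i$ prefers
$a$ to $b$ if $\xi^i_a>\xi^i_b$. Any continuous distribution of the scores may
be used. Define $x^{ab}\in\{-1,1\}^n$ by $x^{ab}_i=\sgn(\xi^i_a-\xi^i_b)$. The
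society prefers $a$ to $b$ if $f_{ab}(x^{ab})=1$, where
$f_{ab}:\{-1,1\}^n\to\{-1,1\}$ is the choice function. Since
$f_{ba}(x)=-f_{ab}(-x)$, the function $f_{ba}$ is increasing, or balanced,
exactly when $f_{ab}$ is.

Harris' inequality~\cite{Harris} states that increasing events $A_1,\dots,A_k$
in independent real variables satisfy $\Pr[\bigcap A_j]\ge\prod\Pr[A_j]$.

\subsection{Relative Entropy and Tail Estimates}

The facts below are standard; see, e.g.,~\cite{BLM}. If a probability measure
$\nu$ has density $\rho$ with respect to a probability measure $\mu$, put
$\KL(\nu\|\mu)=\E_\nu\log\rho$. For bounded $Y$,
\begin{equation}\label{Eq:Gibbs}
\log\E_\mu e^Y\ge\E_\nu Y-\KL(\nu\|\mu),\qquad\text{and}\qquad
\KL(\nu\|\mu)\le\E_\mu(\rho-1)^2.
\end{equation}
These follow from Jensen's inequality and from $\log\rho\le\rho-1$. We denote
by $\gamma$ the standard Gaussian measure in any dimension, and identify a
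random vector with its law. If $\E\eta=0$ and $\sigma$ is a fixed vector, then
\begin{equation}\label{Eq:Shift}
\KL(\sigma+\eta\,\|\,\gamma)=\KL(\eta\,\|\,\gamma)+\|\sigma\|_2^2/2.
\end{equation}

If $X$ is a sum of $k$ independent $\pm1$ variables, then by Hoeffding's
inequality each of the events $X-\E X\ge t\sqrt k$ and $X-\E X\le-t\sqrt k$ has
probability at most $e^{-t^2/2}$, for $t\ge0$. If $X$ is a sum of independent
$[0,1]$-valued variables, then the Chernoff bounds give, for $t>0$ and
$0<\delta<1$,
\begin{equation}\label{Eq:Chernoff}
\Pr[X\ge t]\le e^{-t}\ \text{ if }t\ge10\,\E X,\qquad
\Pr[X\le(1-\delta)\E X]\le e^{-\delta^2\E X/2}.
\end{equation}

\section{Lower Bounds for Monotone GSWFs}\label{Sec:Lower}

\subsection{Four Alternatives}

\begin{proposition}\label{Prop:Four}
$R_4=3/8$.
\end{proposition}

\begin{proof}
For a set $S$ of two alternatives, let $A_S$ be the event that the society
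prefers each $a\in S$ to each $b\notin S$. It is the intersection of four
events of probability $1/2$, all increasing in the variables $\xi^i_a$
($a\in S$) and $-\xi^i_b$ ($b\notin S$). By Harris' inequality,
$\Pr[A_S]\ge1/16$. The six events $A_S$ are disjoint, and each implies a
rational outcome. Hence $R_4\ge3/8$, which matches~(\ref{Eq:Random}).
\end{proof}

\subsection{An Arbitrary Number of Alternatives}

Relabel the alternatives so that $\pi$ ranks $a$ above $b$ if and only if
$a>b$. For $e=\{a,b\}$ with $a>b$ we then have $|e|=a-b$, and we write
$x^e=x^{ab}$. Theorem~\ref{Thm:Lower} is a special case of the following
reverse H\"older inequality.

\begin{proposition}\label{Prop:Holder}
For any increasing functions $g_e:\{-1,1\}^n\to[0,\infty)$,
\[
\E\prod_e g_e(x^e)\ \ge\ \prod_e\Big(\E\big[g_e^{1/C_e}\big]\Big)^{C_e}.
\]
\end{proposition}

We reduce it to the case of one voter by tensorization, as in the proof of
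Borell's reverse hypercontractive inequality~\cite{Borell,MORSS}. The main work
is in that case.

\begin{lemma}\label{Lem:One}
Let $n=1$. For all weights $\lambda_e\ge0$,
\[
\log\E\exp\Big(\sum_e\lambda_ex^e\Big)\ \ge\
\sum_eC_e\log\cosh(\lambda_e/C_e).
\]
\end{lemma}

\begin{proof}
Denote the left hand side by $\log Z$. We take Gaussian scores and
apply~(\ref{Eq:Gibbs}) to two modified distributions of them. Put
\[
D=12m^{1/3},\qquad w_e=\frac1D\sqrt{\frac{|e|}m},\qquad
\tau=\frac1{D\sqrt m}.
\]
Then $\tau\le w_e\le1/D$ and $C_e=32/w_e\ge32D$.

\medskip\noindent{\bf Step 1: A dense core.}
For $S\subset[m]$ let $\lambda(S)=\sum_{e\subset S}\lambda_e$. Choose a set
$H$, possibly empty, that maximizes $\lambda(H)-D|H|$, and let $h=|H|$. Call a
pair {\it inner}, {\it crossing} or {\it outer} if it has two, one or no
elements in $H$.

By maximality, the inner pairs containing any given $a\in H$ have total weight
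at least $D$. Therefore
\begin{equation}\label{Eq:Inner}
\sum_{e\text{ inner}}\min(\lambda_e,D)\ge Dh/2.
\end{equation}
Maximality also gives
\begin{equation}\label{Eq:Cross}
\sum_{a\in H}\lambda_{ac}\le D\qquad\text{for all }c\notin H,
\end{equation}
and $\lambda(S)\le D|S|$ for all $S\subset[m]\setminus H$. So every nonempty
such $S$ has an element whose pairs inside $S$ have total weight at most $2D$.
Repeatedly removing such an element and placing it last, we obtain an order
$\lhd$ on $[m]\setminus H$ such that
\begin{equation}\label{Eq:Outer}
\sum_{a\lhd c}\lambda_{ac}\le2D\qquad\text{for all }c\notin H.
\end{equation}

\medskip\noindent{\bf Step 2: Ordering the core.}
If $h=0$, let $\sigma=0$. Otherwise let
\[
\sigma_a=\frac1D\left(\frac{a\sqrt h}m+
\frac{|H\cap[1,a]|+|H\cap[1,a-1]|}{\sqrt h}\right),\qquad a\in[m].
\]
This sequence is nondecreasing, and $0\le\sigma_a\le3\sqrt h/D$. If
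$e=\{a,b\}$ meets $H$ and $a>b$, then
\begin{equation}\label{Eq:Gap}
\sigma_a-\sigma_b\ge\frac1D\Big(\frac{|e|\sqrt h}m+\frac1{\sqrt h}\Big)\ge2w_e.
\end{equation}

Let $\mu$ be a distribution of $(\eta_c)_{c\notin H}$ that has a bounded
density with respect to $\gamma$, and under which each $\eta_c$ is symmetric
about $0$. Independently, let $\eta_a$, $a\in H$, be i.i.d.\ uniform on
$(-\tau,\tau)$. Consider the scores $\xi=\sigma+\eta$.
\begin{itemize}
\item For an inner pair, $x^e=1$ by~(\ref{Eq:Gap}).
\item For a crossing pair $e=\{a,c\}$ with $a\in H$, the variable
$\eta_c-\eta_a$ is symmetric. Hence, by~(\ref{Eq:Gap}),
\[
\E x^e=\Pr\big[|\eta_c-\eta_a|<|\sigma_c-\sigma_a|\big]
\ge\Pr\big[|\eta_c|<w_e\big].
\]
\item For an outer pair $e=\{a,b\}$ with $a>b$, we have
$x^e\ge\sgn(\eta_a-\eta_b)$.
\end{itemize}

To estimate the relative entropy, write $y=m^{1/3}\ge1$. The uniform
distribution on $(-\tau,\tau)$ has relative entropy
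\[
\log\frac{\sqrt{2\pi}}{2\tau}+\frac{\tau^2}6\le\log(15.6\,y^{5/2})
\le2.75+2.5(y-1)\le2.75y
\]
with respect to $\gamma$. Also, $\|\sigma\|_2^2/2\le9mh/(2D^2)=hy/32$. Since
$D/4=3y$, Equation~(\ref{Eq:Shift}) gives
$\KL(\xi\|\gamma)\le Dh/4+\KL(\mu\|\gamma)$. Thus, by~(\ref{Eq:Gibbs}),
\begin{equation}\label{Eq:Master}
\log Z\ge\lambda(H)-Dh/4+G(\mu),
\end{equation}
where
\[
G(\mu)=\sum_{a\in H,\ c\notin H}\lambda_{ac}\Pr\big[|\eta_c|<w_{ac}\big]
+\sum_{\substack{a,b\notin H\\a>b}}\lambda_{ab}\,\E\sgn(\eta_a-\eta_b)
-\KL(\mu\|\gamma).
\]

\medskip\noindent{\bf Step 3: The crossing pairs.}
For $c\notin H$ let
$\phi_c(t)=\sum_{a\in H}\lambda_{ac}\mathbf 1\{|t|<w_{ac}\}$. For
$0\le w\le1/12$ we have $2w/3\le\gamma((-w,w))\le w$. In particular,
$\E_\gamma\phi_c\le1$ by~(\ref{Eq:Cross}). Let $\mu_1$ be the product measure
under which $\eta_c$ has density $1+(\phi_c-\E_\gamma\phi_c)/2$ with respect to
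$\gamma$.

The coordinates are independent and symmetric, so the outer pairs contribute
$0$ to $G(\mu_1)$. The crossing pairs at $c$ contribute
$\E_\gamma\phi_c+\frac12\Var_\gamma\phi_c$, and by~(\ref{Eq:Gibbs}) the
relative entropy of $\eta_c$ is at most $\frac14\Var_\gamma\phi_c$. Using
$(\E_\gamma\phi_c)^2\le\E_\gamma\phi_c$, we get
\begin{equation}\label{Eq:G1}
G(\mu_1)\ge\frac14\sum_{c\notin H}\E_\gamma\phi_c^2
\ge\frac16\sum_{e\text{ crossing}}\lambda_e^2w_e
\ge\sum_{e\text{ crossing}}\frac{\lambda_e^2}{C_e}.
\end{equation}

\medskip\noindent{\bf Step 4: The outer pairs.}
Partition $[m]\setminus H$ into {\it leaders} and {\it followers}. Call a pair
$\{a,c\}$ with $a\lhd c$ {\it active} if $a$ is a leader and $c$ is a follower.
In a random partition each outer pair is active with probability $1/4$, so we
can fix a partition with
\[
\sum_{e\text{ active}}\lambda_e^2\ge\frac14\sum_{e\text{ outer}}\lambda_e^2.
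\]
For a leader $a$ and a follower $c$, let
$\beta_{ac}=\sgn(c-a)\lambda_{ac}/(2D)$ if $\{a,c\}$ is active, and
$\beta_{ac}=0$ otherwise.

We define $\mu_2$ in the coordinates $U_c=\gamma((-\infty,\eta_c])\in[0,1]$,
in which $\gamma$ becomes the uniform measure. The leaders' coordinates are
independent and uniform. Given them, the followers' coordinates are
independent, and $U_c$ has density
\[
u\mapsto1+\sum_a\beta_{ac}\sin\big(2\pi(u-U_a)\big).
\]
This is nonnegative by~(\ref{Eq:Outer}). Every $U_c$ is marginally uniform, so
every $\eta_c$ is symmetric.

The joint density of two leaders is $1$, and that of two followers $c,c'$ is
\[
1+\frac12\sum_a\beta_{ac}\beta_{ac'}\cos\big(2\pi(u-u')\big).
\]
Both are invariant under exchanging the two coordinates, so such pairs
contribute $0$ to $G(\mu_2)$. A follower $c$ and a leader $a$ have joint
density $1+\beta_{ac}\sin(2\pi(u_c-u_a))$, whence
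\[
\E\sgn(\eta_c-\eta_a)=2\beta_{ac}\int_0^1(1-t)\sin(2\pi t)\,dt
=\frac{\beta_{ac}}\pi.
\]
Applying~(\ref{Eq:Gibbs}) to each follower given the leaders, and averaging
over the leaders, we get $\KL(\mu_2\|\gamma)\le\frac12\sum_{a,c}\beta_{ac}^2$.
The crossing pairs contribute a nonnegative amount. Since $D\ge12$,
\begin{equation}\label{Eq:G2}
G(\mu_2)\ge\Big(\frac1{2\pi D}-\frac1{8D^2}\Big)
\sum_{e\text{ active}}\lambda_e^2
\ge\frac1{32D}\sum_{e\text{ outer}}\lambda_e^2
\ge\sum_{e\text{ outer}}\frac{\lambda_e^2}{C_e}.
\end{equation}

\medskip\noindent{\bf Step 5: Conclusion.}
Averaging~(\ref{Eq:Master}) over $\mu\in\{\mu_1,\mu_2\}$ and
using~(\ref{Eq:G1}) and~(\ref{Eq:G2}),
\[
\log Z\ge\lambda(H)-\frac{Dh}4+\sum_{e\text{ not inner}}\frac{\lambda_e^2}{2C_e}.
\]
As $\log\cosh t\le t^2/2$, each term of the last sum is at least
$C_e\log\cosh(\lambda_e/C_e)$. The function $t-\log\cosh t$ is concave and
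increasing, vanishes at $0$ and exceeds $1/2$ at $1$. So it is at least
$\frac12\min(t,1)$ for $t\ge0$, and by~(\ref{Eq:Inner}),
\[
\sum_{e\text{ inner}}C_e\log\cosh(\lambda_e/C_e)
\le\lambda(H)-\frac12\sum_{e\text{ inner}}\min(\lambda_e,C_e)
\le\lambda(H)-\frac{Dh}4.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Holder}]
Let $n=1$. By continuity we may assume that the $g_e$ are positive, and by
homogeneity that $g_e(t)=e^{\lambda_et}$. Monotonicity means $\lambda_e\ge0$,
so the assertion is Lemma~\ref{Lem:One}.

For $n>1$, define $\psi_e(t)=\big(\E[g_e(\cdot,t)^{1/C_e}]\big)^{C_e}$ for
$t=\pm1$, where the expectation is over the first $n-1$ coordinates. These
functions are increasing. Apply the induction hypothesis given the ranking of
the last voter, and then the case $n=1$:
\[
\E\prod_eg_e(x^e)\ge\E\prod_e\psi_e(x^e_n)
\ge\prod_e\big(\E[\psi_e^{1/C_e}]\big)^{C_e}
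=\prod_e\big(\E[g_e^{1/C_e}]\big)^{C_e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
For $e=\{a,b\}$ with $a>b$, let $g_e$ be the indicator of $\{f_{ab}=1\}$, and
apply Proposition~\ref{Prop:Holder}. In the balanced case $p_e=1/2$, and
\[
\sum_eC_e=384m^{5/6}\sum_{d=1}^{m-1}\frac{m-d}{\sqrt d}
\le384m^{5/6}\int_0^m\frac{m-t}{\sqrt t}\,dt=512m^{7/3}.\qedhere
\]
\end{proof}

\section{Upper Bounds for Monotone Balanced GSWFs}\label{Sec:Upper}

In this section $m$ is sufficiently large and the scores are uniform on
$[0,1]$.

The idea of the construction is as follows. Dictatorships force a group of
about $\ell$ voters to rank $a$ above $b$. Other choice functions require each
of many alternatives to lie between $a$ and $b$ for about $\sqrt\ell$ of these
voters. If the scores of $a$ and $b$ are close, each such requirement is met
with probability $\exp(-\Omega(\sqrt\ell))$. If they are not close, then the
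scores of $a$ or of $b$ are atypical, and $\Omega(m)$ further pairs detect
this. The two costs match when $\ell\approx m^{2/3}$, which gives a factor of
about $\exp(-m^{1/3})$ per pair of alternatives.

\subsection{The Construction}

Let $r$ be either $1$ or $\lceil7\log m\rceil$. Let $\ell$ be the least odd
integer with $\ell\ge(m/r)^{2/3}$, and put
\[
s=\lceil2\cdot10^6\log m\rceil,\qquad k=2s\ell,\qquad L=\sqrt{6\log m},
\qquad M=3s\ell r.
\]
Note that $M=\Theta(m^{2/3}r^{1/3}\log m)$.

An increasing set $V\subset\{-1,1\}^n$ of measure at least $1/2$ contains an
increasing set of measure exactly $1/2$, obtained by deleting minimal elements
one at a time. Hence there is a balanced increasing function that equals $1$
only on points of $V$. We say that such a function {\it enforces} $V$.

\begin{definition}
A {\rm gadget} consists of a set $B$ of $k$ voters and of $M+3$ distinct
alternatives. The set $B$ is divided into $s$ {\rm panels}, and the $j$-th
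panel is divided into sets $B_{j,1},B_{j,2}$ of size $\ell$. The alternatives
are three {\rm anchors} $a_1,a_2,b$ and $M$ {\rm satellites}, namely $r$
{\rm connectors} for each voter of $B$ and $\ell r$ {\rm testers} for each
panel. The gadget {\rm requests} the following choice functions on its $3M$
anchor--satellite pairs.
\begin{itemize}
\item If $c$ is a connector of voter $i$, then
$f_{a_1c}(x)=f_{a_2c}(x)=f_{cb}(x)=x_i$.
\item If $c$ is a tester of panel $j$, then $f_{a_\nu c}$ is the majority of
$B_{j,\nu}$ for $\nu=1,2$, and $f_{cb}$ enforces the set
\[
\Big\{x:\ \max_{\nu=1,2}\ \sum_{i\in B_{j,\nu}}x_i\ge\sqrt\ell/2\Big\}.
\]
\end{itemize}
\end{definition}

By the central limit theorem, the measure of the last set tends to
$1-\gamma((-\infty,1/2])^2>0.52$, so it can be enforced.

Now take a list of $N\le m^2$ gadgets with pairwise disjoint sets of voters,
and a tournament $T$ on $[m]$. They define a monotone balanced GSWF $F$ with
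$Nk$ voters, as follows. A pair that is requested by some gadget receives the
function requested by the first such gadget. Every other pair, directed as an
arc $(u,v)$ of $T$, is called a {\it guard}, and $f_{uv}$ enforces the set
\[
\Big\{x:\ \sum_{i\in B}x_i\ge-L\sqrt k\ \text{ for the voter set $B$ of every
gadget}\Big\}.
\]
By Hoeffding's inequality this set has measure at least $1-Nm^{-3}\ge1/2$.

\begin{definition}\label{Def:Effective}
Let $\pi$ be a ranking. A satellite of a gadget is {\rm proper} if $\pi$ ranks
it below $a_1$ and $a_2$ and above $b$, and none of its three pairs is
requested by an earlier gadget. The gadget is {\rm effective} for $\pi$ if:
\begin{enumerate}
\item[(i)] Each of its voters has a proper connector.
\item[(ii)] Each of its panels has at least $\ell r/10$ proper testers.
\item[(iii)] For each of the three forms $(d,a_1)$, $(d,a_2)$ and $(b,d)$,
with $d\notin\{a_1,a_2,b\}$, there are at least $m/30$ guards of that form
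whose first element is ranked above the second in $\pi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem:Gadget}
If $N'$ gadgets are effective for $\pi$, then $\Pr[F=\pi]\le m^{-N'm/10}$.
\end{lemma}

\begin{proof}
Fix an effective gadget. For a tester $c$ of panel $j$, let
\[
Y_c=\sum_{\nu=1}^2
\big|\{i\in B_{j,\nu}:\ \xi^i_b<\xi^i_c<\xi^i_{a_\nu}\}\big|.
\]
The event $F=\pi$ implies the following three statements.
\begin{enumerate}
\item[(a)] $\xi^i_{a_1}>\xi^i_b$ and $\xi^i_{a_2}>\xi^i_b$ for all $i\in B$.
\item[(b)] $Y_c\ge\sqrt\ell/4$ for every proper tester $c$.
\item[(c)] $\sum_{i\in B}x^{uv}_i\ge-L\sqrt k$ for every guard $(u,v)$ counted
in (iii).
\end{enumerate}
Indeed, (a) holds since voter $i$ must rank a proper connector below $a_1,a_2$
and above $b$, and (c) holds by the definition of a guard. For (b), the society
prefers $c$ to $b$, so $\sum_{i\in B_{j,\nu}}x^{cb}_i\ge\sqrt\ell/2$ for some
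$\nu$. It also prefers $a_\nu$ to $c$, so
$\sum_{i\in B_{j,\nu}}(x^{a_\nu c}_i+x^{cb}_i)\ge\sqrt\ell/2$. A term of this
sum equals $2$ if $\xi^i_b<\xi^i_c<\xi^i_{a_\nu}$, and is at most $0$
otherwise.

Statements (a)--(c) concern only the voters in $B$, so they are independent for
different gadgets. It therefore suffices to show that they hold together with
probability at most $m^{-m/10}$. Condition on scores of the three anchors that
satisfy (a). Put
\[
\Gamma_j=\sum_{i\in B_{j,1}\cup B_{j,2}}\ \sum_{\nu=1}^2
(\xi^i_{a_\nu}-\xi^i_b),\qquad\Gamma=\sum_{j=1}^s\Gamma_j.
\]
All the summands are positive.

\medskip\noindent{\bf Case 1: $\Gamma>4L\sqrt k$.}
Then either $\sum_{i\in B}(\xi^i_{a_\nu}-\frac12)>L\sqrt k$ for some $\nu$, or
$\sum_{i\in B}(\frac12-\xi^i_b)>L\sqrt k$. In the first case consider the
guards $(d,a_\nu)$ from (iii). The sum $\sum_{i\in B}x^{da_\nu}_i$ has
conditional mean $\sum_{i\in B}(1-2\xi^i_{a_\nu})<-2L\sqrt k$. So it satisfies
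(c) with probability at most $e^{-L^2/2}=m^{-3}$. These events are
conditionally independent for different $d$, and hence (c) has probability at
most $(m^{-3})^{m/30}=m^{-m/10}$. In the second case the same argument applies
to the guards $(b,d)$.

\medskip\noindent{\bf Case 2: $\Gamma\le4L\sqrt k$.}
The number of panels with $\Gamma_j>\sqrt\ell/40$ is at most
$160L\sqrt{2s}\le s/2$. If $c$ is a tester of any other panel $j$, then $Y_c$
is a sum of independent indicators, with mean at most
$\Gamma_j\le\sqrt\ell/40$. By~(\ref{Eq:Chernoff}),
$\Pr[Y_c\ge\sqrt\ell/4]\le e^{-\sqrt\ell/4}$. The variables $Y_c$ are
conditionally independent, and $r\ell^{3/2}\ge m$. So (b) has probability at
most
\[
\exp\Big(-\frac s2\cdot\frac{\ell r}{10}\cdot\frac{\sqrt\ell}4\Big)
\le e^{-sm/80}\le m^{-m/10}.\qedhere
\]
\end{proof}

\subsection{Placing the Gadgets}

By Lemma~\ref{Lem:Gadget}, if $\Omega(m^2/M)$ gadgets are effective for $\pi$,
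then
\begin{equation}\label{Eq:Enough}
\Pr[F=\pi]\le\exp\Big(-\Omega\Big(\frac{m^3\log m}M\Big)\Big)
=\exp\Big(-\Omega\Big(\frac{m^{7/3}}{r^{1/3}}\Big)\Big).
\end{equation}
Let $q=\lfloor m/5\rfloor$. For a ranking $\pi$, let $P_1,\dots,P_5$ be its
first five consecutive intervals of $q$ alternatives, starting from the top.

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}, part 1]
Take $r=1$, and direct every arc of $T$ from the higher alternative in $\pi$ to
the lower one. Choose $\lfloor q/2\rfloor$ disjoint triples $(a_1,a_2,b)$ with
$a_1,a_2\in P_2$ and $b\in P_4$. For each triple, take $\lfloor q/M\rfloor$
gadgets with these anchors and with disjoint sets of satellites in $P_3$. No
pair is requested twice, so all satellites are proper. All arcs from $P_1$ to
$P_2$ and from $P_4$ to $P_5$ are guards. Thus every gadget is effective,
and~(\ref{Eq:Enough}) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}, part 2]
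Take $r=\lceil7\log m\rceil$ and $N=\lfloor10^{-4}m^2/M\rfloor$. We shall find
$T$ and $N$ gadgets such that for {\it every} ranking $\pi$, at least $N/4000$
gadgets are effective. Summing~(\ref{Eq:Enough}) over the $m!$ rankings then
proves the assertion.

\medskip\noindent{\bf The tournament.}
Let $T$ be uniformly random, and let $P,Q$ be disjoint sets of size $q$. The
elements of $Q$ independently have fewer than $q/4$ in-neighbors in $P$, each
with probability at most $e^{-q/16}$. So this happens for more than half of $Q$
with probability at most $2^qe^{-q^2/32}$. The same holds for out-neighbors,
and there are at most $3^m$ choices of $(P,Q)$. We can therefore fix $T$ with
the following property. For every $\pi$ there are sets $P_2'\subset P_2$ and
$P_4'\subset P_4$, of size at least $q/2$, such that each element of $P_2'$ has
at least $q/4$ in-neighbors in $P_1$, and each element of $P_4'$ has at least
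$q/4$ out-neighbors in $P_5$.

\medskip\noindent{\bf The gadgets.}
Independently for each gadget, choose its anchors and satellites as a uniformly
random sequence of $M+3$ distinct alternatives. Call a list of gadgets
{\it sparse} if every alternative lies in at most $m/100$ requested pairs. The
number of pairs at a given alternative requested by one gadget is at most $M$,
and has mean $6M/m$. Dividing these numbers by $M$ and
applying~(\ref{Eq:Chernoff}), we see that the full list fails to be sparse with
probability at most $me^{-m/(100M)}=o(1)$.

Fix $\pi$. Call the $t$-th gadget {\it successful} if one of the following
holds:
\begin{itemize}
\item the list of the first $t-1$ gadgets is not sparse;
\item $a_1,a_2\in P_2'$, $b\in P_4'$, and conditions (i) and (ii) of
Definition~\ref{Def:Effective} are satisfied.
\end{itemize}
This event depends only on the first $t$ gadgets. We claim that its
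probability, given the first $t-1$ gadgets, is at least $1/2000$.

We may assume that those gadgets form a sparse list. The anchors fall in the
required sets with probability at least $10^{-3}-o(1)$. Given such anchors,
expose the satellites one at a time. A satellite is proper if it lies in $P_3$
and forms no previously requested pair with an anchor. Whatever the previous
satellites are, this has probability at least $(q-3m/100-M)/m\ge1/7$. Hence (i)
fails with probability at most $k(6/7)^r\le k/m=o(1)$.
By~(\ref{Eq:Chernoff}), (ii) fails with probability at most
$se^{-\Omega(\ell r)}=o(1)$. This proves the claim.

The number of successful gadgets thus dominates a binomial variable with
parameters $N$ and $1/2000$. It is less than $N/4000$ with probability at most
$e^{-N/16000}$. This is $o(1/m!)$, since $N=\Theta((m/\log m)^{4/3})$.
Consequently, some sparse list has at least $N/4000$ successful gadgets for
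every $\pi$. In a sparse list, a successful gadget satisfies (i) and (ii). It
also satisfies (iii), by the choice of $T$ and because $q/4-m/100\ge m/30$. So
it is effective.
\end{proof}

\section{General Balanced GSWFs}\label{Sec:Balanced}

Without monotonicity there is no positive lower bound for $m\ge10$. Indeed,
consider the $2^{\binom m2}$ balanced GSWFs with $f_{ab}(x)=\pm x_1$. A ranking
of the voter and an outcome determine all the signs, so at most
$(m!)^2<2^{\binom m2}$ of these GSWFs ever have a rational outcome.

For three alternatives, put $f=f_{12}$, $g=f_{23}$, $h=f_{31}$, and let
$\hat f(S)=\E[f(x)\prod_{i\in S}x_i]$ denote the Fourier--Walsh coefficients.
Kalai's formula~\cite{Kalai}, written for $\pm1$-valued functions, states that
the probability of a rational outcome is $(3-\Phi)/4$, where
\[
\Phi=\sum_{S\subset[n]}\Big(-\frac13\Big)^{|S|}
\Big(\hat f(S)\hat g(S)+\hat g(S)\hat h(S)+\hat h(S)\hat f(S)\Big).
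\]
Keller~\cite{Keller} observed that an improvement of the bound $5/8$ must use
the fact that the functions are Boolean. We use it through their odd and even
parts.

\begin{proof}[Proof of Theorem~\ref{Thm:Balanced}]
Define two nonnegative quadratic forms on $\mathbb R^3$ by
\[
A(z)=(z_1+z_2+z_3)^2/3,\qquad Q(z)=\|z\|_2^2-A(z).
\]
Then $z_1z_2+z_2z_3+z_3z_1=A(z)-Q(z)/2$. Let $v=(f,g,h)$. The term of $\Phi$
indexed by $S$ is at most $Q(\hat v(S))/6$ if $|S|$ is odd, and at most
$A(\hat v(S))/9$ if $|S|\ge2$ is even. By balance, $\hat v(\emptyset)=0$. Put
$v_{\rm odd}(x)=(v(x)-v(-x))/2$ and $v_{\rm even}=v-v_{\rm odd}$. By Parseval's
identity,
\[
\Phi\le\E\Big[\frac16Q(v_{\rm odd})+\frac19A(v_{\rm even})\Big].
\]

At every point $x$ and in each of the three coordinates, one of
$v_{\rm odd}(x)$, $v_{\rm even}(x)$ is $\pm1$ and the other is $0$. If
$v_{\rm even}(x)$ has $0$, $1$, $2$ or $3$ nonzero coordinates, then
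$(Q(v_{\rm odd}),A(v_{\rm even}))$ is bounded coordinatewise by
$(\frac83,0)$, $(2,\frac13)$, $(\frac23,\frac43)$ or $(0,3)$, respectively. The
expression in brackets is accordingly at most $\frac49$, $\frac{10}{27}$,
$\frac7{27}$ or $\frac13$. Hence $\Phi\le4/9$ and $(3-\Phi)/4\ge23/36$.

For the second assertion, take $f=x_1$ and
\begin{align*}
g&=-\Maj(x_1,x_2,x_3)=\tfrac12(-x_1-x_2-x_3+x_1x_2x_3),\\
h&=\Maj(-x_1,x_2,x_3)=\tfrac12(-x_1+x_2+x_3+x_1x_2x_3).
\end{align*}
These functions are balanced, and
$\Phi=(-\frac13)(-\frac54)-\frac1{27}\cdot\frac14=\frac{11}{27}$. So the
probability of a rational outcome is $35/54$.
\end{proof}

The following problems remain open.

\begin{question}
Which side of~(\ref{Eq:Main}), if either, gives the order of $\log(1/R_m)$?
What is the least $m$ for which~(\ref{Eq:Random}) is strict? Is $35/54$ the
least probability of a rational outcome for balanced GSWFs on three
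alternatives?
\end{question}

\end{document}
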